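\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem}
\theorembodyfont{\rm}
\theoremstyle{change}
\newtheorem{thm}{Theorem\hskip 5mm}[section]
\newtheorem{prop}[thm]{Proposition\hskip 5mm}
\newtheorem{cor}[thm]{Corollary\hskip 5mm}
\newtheorem{lem}[thm]{Lemma\hskip 5mm}
\newtheorem{exa}[thm]{Example\hskip 5mm}
\newtheorem{note}[thm]{Note\hskip 5mm}
\def\bG{{\bf G}}\def\bB{{\bf B}}\def\bT{{\bf T}}\def\bP{{\bf P}}
\def\OO{{\cal O}}\def\EE{{\cal E}}\def\BB{{\cal B}}\def\TT{{\cal T}}
\def\sR{{\sf R}}\def\sP{{\sf P}}\def\sH{{\sf H}}
\def\Hom{{\rm Hom}}\def\End{{\rm End}}\def\Ind{{\rm Ind}}\def\Res{{\rm Res}}
\def\St{{\rm St}}\def\sg{{\rm sg}}\def\GL{{\rm GL}}
\def\pf{\noindent{\it Proof.} }

\begin{document}

\begin{center}
{\bf The head of the Steinberg lattice of a finite reductive group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

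Let $\bG$ be a connected reductive group over $\overline{\mathbb F}_p$, let $F$ be the Frobenius map of an ${\mathbb F}_q$-structure on $\bG$, and put $G=\bG^F$. Fix a prime $\ell\neq p$ and an $\ell$-modular system $(K,\OO,k)$, where $K$ is a sufficiently large finite extension of ${\mathbb Q}_\ell$. Let $B=TU$ be a Borel subgroup of $G$, let $W^F$ be the Weyl group of the $BN$-pair of $G$, and let $r$ be its rank. The Steinberg lattice is the submodule
$$
I=\OO G\cdot\varepsilon,\qquad \varepsilon=\sum_{w\in W^F}\sg(w)\,wB,
$$
of the permutation module $\OO[G/B]$. We write $\St=K\otimes I$ and $L=k\otimes I$.

The bottom of $L$ is well understood. Steinberg [22] showed that $L$ is irreducible exactly when $\ell\nmid[G:B]$. Tinberg [24] showed that its socle is always irreducible, and Geck [13] identified that socle. Our subject is the other end of $L$, its head $L/rad(L)$.

Gow [16] used the natural bilinear form on $I$ to define a filtration $L=L(0)\supseteq L(1)\supseteq\cdots$. For $G=\GL_n(q)$, Szechtman [23] proved that $L$ has an irreducible head, equal to the top factor $M(0)=L/L(1)$. He also proved that $I$ is generated by a Whittaker vector, that is, an eigenvector of $U$ for a non-degenerate character. He warned against expecting this in other types, since Gow had found reducible heads for ${\rm Sp}_4(q)$.

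Szechtman's arguments depend on a theorem of Gelfand and Graev which is special to type $A$: every non-zero module contains a $U$-stable line. Geck [13] determined the length of $L$ for classical groups at linear primes. At other primes $L$ can have composition factors with no such line, and their multiplicities are unbounded even for unitary groups [7]. To our knowledge there has been no general result on the head in this situation.

We prove that the irreducibility of the head is nevertheless a general fact. {\em If the centre of $\bG$ is connected and $\ell>r+1$, then $L$ has a unique maximal submodule.} More precisely, Theorem \ref{main} shows that for every good prime $\ell$ the length of the head is at most
$$
\binom r0+\binom r{\ell-1}+\binom r{2(\ell-1)}+\cdots,
$$
and, for $\ell>r+1$, it determines the Harish-Chandra series of the head. The hypothesis $\ell>r+1$ cannot be dropped: the bound is attained by ${\rm GU}_3(q)$ for $\ell=2$ and $q\equiv1\bmod 4$. One consequence, Corollary \ref{coh}, concerns cohomology. The group $H^i(G,M)$ of a cuspidal module $M$ vanishes for $i<r$. For $\ell>r+1$, at most one irreducible cuspidal $M$ has $H^r(G,M)\neq0$, and this space is then one dimensional.

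The head need not be the composition factor seen by Whittaker vectors, so a different generator of $I$ is required. Section \ref{cox} finds it in geometry. Theorem \ref{quot} shows, with no restriction on $\bG$ or $\ell$, that $I$ is a quotient of the middle cohomology $H^r(X(c),\OO)$ of the Deligne--Lusztig variety of a Coxeter element. Over $K$ this goes back to Lusztig [20]. The point is that the lattice obtained is exactly Steinberg's. The integral cohomology of these varieties was studied by Bonnaf\'e and Rouquier [3] and by Dudas and Rouquier [8].

Section \ref{adams} lets the $(\ell-1)$-th roots of unity act, through Adams operations, on an algebra Morita equivalent to the unipotent blocks of $G$. Our generator is fixed by this action, and counting fixed vectors gives the main theorem in Section \ref{head}. Here we rely on the description of the unipotent blocks as a trace of Soergel bimodules, due to Eteve [9, 10, 11] and Zhu [25] and resting on work of Bezrukavnikov and Riche [1]. It is quoted as Theorem \ref{trace}. Adams operations appear in this subject in [21] and [11], where they serve to study the dependence on $q$. The calculation of their eigenvalues is postponed to Appendix A.

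Section \ref{whit} decides, for large $\ell$, exactly when Szechtman's generator theorem holds. By Theorem \ref{class}, a Whittaker vector generates $I$ if and only if $M(0)$ is irreducible, if and only if a certain Levi subgroup satisfies a condition on Coxeter numbers. In all other cases $M(0)$ is indecomposable and reducible. Section \ref{exs} gives examples.

We do not determine a full composition series of $L$, and for $\ell\leq r+1$ we only bound the head. Suzuki and Ree groups are not considered.

\section{Preliminaries}
\label{pre}

Let $\bT\subseteq\bB$ be the $F$-stable torus and Borel subgroup giving $T$ and $B$. Let $W$ be the Weyl group of $\bG$, with length function $l$. On the cocharacter lattice $X_*$ of $\bT$ we have $F=q\sigma$, with $\sigma$ of finite order. We also write $\sigma$ for the induced automorphism of $W$. Let $\Sigma$ be the set of $\sigma$-orbits of simple reflections, so $|\Sigma|=r$.

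To $J\subseteq\Sigma$ correspond a subgroup $W_J$ of $W$, a parabolic subgroup $P_J=\bP_J^F$ and a Levi subgroup $G_J$. The Steinberg lattice of $G_J$ and its reduction are $I_J$ and $L_J$. Harish-Chandra induction and restriction are denoted by $\Ind_J$ and $\Res_J$. They are exact and biadjoint.

\subsection{The building}

Let $\Lambda$ be $\OO$ or $k$. For $J_0\subseteq\Sigma$ let ${\cal C}(J_0)$ be the complex whose term of degree $a$ is
$$
\bigoplus_{J\supseteq J_0,\ |J|=r-a}\Lambda[G/P_J],
$$
the differential being the alternating sum of the pull-back maps. This is the augmented cochain complex of a type-selected subcomplex of the building. Such subcomplexes are shellable [2], so
\begin{equation}\label{cm}
H^a({\cal C}(J_0))=0\quad\text{ for }a\neq r-|J_0|.
\end{equation}
By the Solomon--Tits theorem, $H^r({\cal C}(\emptyset))$ is the dual of $\Lambda\otimes I$, and $I$ consists of the elements of $\OO[G/B]$ whose coefficients add up to zero on each panel. In particular $I$ is pure in $\OO[G/B]$, and $I\subseteq\Ind_JI_J\subseteq\OO[G/B]$.

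The vectors $u\varepsilon$, $u\in U$, form a basis of $I$ [22]. Restricting to the chambers in $P_J/B$ maps $I$ onto $I_J$, and a comparison of ranks gives $\Res_JI\cong I_J$.

\begin{lem}\label{pi}
The $\OO$-module $\Hom_G(\Ind_JI_J,I)$ has a generator $\pi_J$ whose restriction to $I$ is multiplication by a unit times $[G:P_J]$.
\end{lem}

\pf For $w\in W^F$ let $T_w$ be the operator sending a chamber to the sum of the $q_w$ chambers at distance $w$ from it. Then $K\otimes\Ind_JI_J$ is the subspace of $K[G/B]$ on which $T_w=\sg(w)$ for all $w\in W_J^F$. Put
$$
x_J=\sum_{w\in W_J^F}\sg(w)q_w^{-1}T_w,\qquad \pi_J=\sum_w\sg(w)q_w^{-1}T_w,
$$
the second sum running over the shortest elements of the cosets $W_J^Fw$. We have $\pi_J\circ x_J=x_\Sigma$. The image of $x_\Sigma$ lies in $\St$, and $x_J$ is a non-zero scalar on $\Ind_JI_J$. As $I$ is pure, $\pi_J$ maps $\Ind_JI_J$ into $I$. On $I$ it is the scalar $\sum q_w^{-1}$, which is $[G:P_J]$ divided by a power of $p$.

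By adjunction $\Hom_G(\Ind_JI_J,I)\cong\End(I_J)=\OO$. For $v\in I_J$, the vectors $\pi_J(v)$ and $v$ agree on $P_J/B$. Hence $\pi_J$ is non-zero after reduction, and so is a generator.

\subsection{Whittaker vectors}

Assume in this subsection that the centre of $\bG$ is connected. The same then holds for all Levi subgroups. Let $\lambda:U\to\OO^*$ be a non-degenerate character. All of them are conjugate under $T$. Let $\Gamma$ be the Gelfand--Graev module, induced from $\lambda^{-1}$. It is projective, and $\Res_J\Gamma$ is the Gelfand--Graev module of $G_J$ by Rodier's theorem (see [6]). A module $M$ is {\em generic} if $\Hom_G(\Gamma,M)\neq0$. The vector
$$
E_\lambda=\sum_{u\in U}\lambda(u)u\varepsilon
$$
spans the $\lambda^{-1}$-eigenspace of $I$. So $L$ has exactly one generic composition factor, counted with multiplicity. By Rodier's theorem and the purity of $I$, the vector $E_\lambda$ also spans the $\lambda^{-1}$-eigenspace of $\Ind_JI_J$.

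The Harish-Chandra series of the generic factor was found in [14]. The next lemma adapts that argument to the head.

\begin{lem}\label{levi}
(a) If $\ell\nmid[G:P_J]$, then the head of $L$ is no longer than the head of $L_J$.

(b) If $\ell\mid[G:P_J]$ for all $J\neq\Sigma$, then $L$ has a generic cuspidal quotient. Otherwise it has no non-zero cuspidal quotient.

(c) Let $J$ be minimal with $\ell\nmid[G:P_J]$, and suppose that the head $N$ of $L_J$ is irreducible. Then $N$ is cuspidal and the head $M$ of $L$ is an irreducible submodule of $\Ind_JN$. Moreover, $M$ is generic if and only if $N$ is.
\end{lem}

\pf (a) By Lemma \ref{pi}, $L$ is a quotient of $\Ind_JL_J$. Hence $\Res_JM\neq0$ for every irreducible quotient $M$ of $L$. If $M_1\oplus\cdots\oplus M_m$ is the head of $L$, then $L_J=\Res_JL$ maps onto the direct sum of the $m$ non-zero modules $\Res_JM_i$.

(b) The second assertion was just seen. For the first, let $L'$ be the sum of the images in $L$ of the maps $\pi_J$, $J\neq\Sigma$. Up to a unit, $\pi_J$ is the counit $\Ind_J\Res_JI\to I$. So $\Res_J(L/L')=0$ for $J\neq\Sigma$, and $L/L'$ is cuspidal. Since $\pi_J(E_\lambda)\in\ell I$, the module $L'$ is not generic. Hence $L/L'$ is.

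(c) By minimality, (b) applies to $G_J$, so $N$ is cuspidal. By (a), $M$ is irreducible. The non-zero quotient $\Res_JM$ of $L_J$ maps onto $N$, so $M$ embeds in $\Ind_JN$. If $N$ is not generic, then neither is $\Ind_JN$, nor $M$.

Suppose that $N$ is generic. The surjection $\Ind_JL_J\to\Ind_JN$ does not kill $E_\lambda$, so its restriction to $L$ has a generic image. But $\Hom_G(L,\Ind_JN)\cong\Hom(L_J,N)$ is one dimensional, so this image is $M$.

\section{The Steinberg lattice and the Coxeter variety}
\label{cox}

For $w\in W$ let $X(w)$ be the Deligne--Lusztig variety in $\BB=\bG/\bB$, and let $J(w)$ be the smallest $J$ with $w\in W_J$. We have $|J(w)|\leq l(w)$. A {\em Coxeter element} is an element $c$ with $J(c)=\Sigma$ and $l(c)=r$.

We use three facts from [20]. The variety $X(c)$ is smooth and affine of dimension $r$. The module $\St$ occurs once in $H^r(X(c),K)$. Any two Coxeter elements are related by cyclic shifts, so the $\OO G$-module $H^r(X(c),\OO)$ does not depend on $c$.

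\begin{lem}\label{van}
$H^i_c(X(w),k)=0$ for all $i<l(w)$.
\end{lem}

\pf This is known, and we recall the argument. It is an induction on $l(w)$ using the proof of Theorem 1.6 of [5]. Replacing $w$ by an element $sw\sigma(s)$ of the same length, with $s$ simple, does not change the cohomology. By [17], after such replacements either $w$ has minimal length in its $\sigma$-conjugacy class, or $l(sw\sigma(s))=l(w)-2$ for some $s$.

In the first case $X(w)$ is smooth and affine [4], which suffices. In the second case, up to universal homeomorphisms, $X(w)$ is the disjoint union of an ${\mathbb A}^1$-bundle over $X(sw\sigma(s))$ and a ${\mathbb G}_m$-bundle over $X(sw)$. By induction, neither piece has compactly supported cohomology below degree $l(w)$.

\medskip

Let $\BB^\circ$ be the union of the $X(w)$ with $J(w)=\Sigma$. It is open in $\BB$.

\begin{lem}\label{open}
For $\Lambda=\OO$ or $k$, the $\Lambda G$-module $H^r_c(\BB^\circ,\Lambda)$ is the dual of $\Lambda\otimes I$. These identifications are compatible with reduction.
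\end{lem}

\pf Let $\BB_J$ be the union of the $X(w)$ with $w\in W_J$. It is the closed subvariety
$$
\BB_J=\bigsqcup_{x\in G/P_J}x\bP_J/\bB .
$$
Let $j$ be the inclusion of $\BB^\circ$ in $\BB$. The sequence of sheaves
$$
0\to j_!\Lambda\to\Lambda_{\BB}\to\bigoplus_{|J|=r-1}\Lambda_{\BB_J}\to\cdots\to\Lambda_{\BB_\emptyset}\to0
$$
is exact. Indeed, at a point of $X(w)$ the terms after $j_!\Lambda$ form the cochain complex of the Boolean lattice of all $J\supseteq J(w)$. We obtain a $G$-equivariant spectral sequence
$$
E_1^{a,b}=\bigoplus_{|J|=r-a}H^b(\BB_J,\Lambda)\ \Longrightarrow\ H^{a+b}_c(\BB^\circ,\Lambda).
$$

Since $\bP_J$ is connected, translation identifies $H^*(x\bP_J/\bB)$ with $H^*(\bP_J/\bB)$ independently of the representative $x$. The latter has a basis $(\xi_w)_{w\in W_J}$ dual to the Schubert cycles, with $\xi_w$ of degree $2l(w)$. For $J'\subseteq J$, restriction sends $\xi_w$ to $\xi_w$ if $w\in W_{J'}$, and to $0$ otherwise. Thus the row $E_1^{\bullet,b}$ is the direct sum of the complexes ${\cal C}(J(w))$ with $2l(w)=b$.

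By (\ref{cm}), the summand indexed by $w$ contributes to $E_2$ only in total degree
$$
2l(w)+r-|J(w)|\geq r+l(w).
$$
So the only non-zero term of $E_2$ of total degree at most $r$ is $E_2^{r,0}=H^r({\cal C}(\emptyset))$. No differential leaves the bottom row, and the lemma follows.

\begin{thm}\label{quot}
For every prime $\ell\neq p$ and every Coxeter element $c$, the Steinberg lattice $I$ is a quotient of the $\OO G$-module $H^r(X(c),\OO)$.
\end{thm}

\pf The varieties $X(c')$, with $c'$ a Coxeter element, are disjoint and closed in $\BB^\circ$. The complement of their union is a union of varieties $X(w)$ with $l(w)>r$. By Lemma \ref{van} this complement has $H^r_c=0$ with coefficients in $k$. Hence
$$
H^r_c(\BB^\circ,k)\to\bigoplus_{c'}H^r_c(X(c'),k)
$$
is injective. By Lemma \ref{open}, the corresponding map with coefficients in $\OO$,
$$
\alpha:I^*\to\bigoplus_{c'}H^r_c(X(c'),\OO),
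$$
is therefore injective after tensoring with $k$. Its target is free over $\OO$, because $H^{r-1}_c(X(c'),k)=0$. Thus the dual of $\alpha$ is surjective.

By Poincar\'e duality, $H^r(X(c'),\OO)$ maps onto the dual of $H^r_c(X(c'),\OO)$. So a direct sum of copies of $H^r(X(c),\OO)$ maps onto $I$. Finally, $\Hom_G(H^r(X(c),\OO),I)$ is free of rank one. All components of our surjection are multiples of its generator, which must then be surjective.

\section{Projective modules and Adams operations}
\label{adams}

From now on the centre of $\bG$ is connected, except in Note \ref{disc}. Let $b$ be the sum of the unipotent block idempotents of $\OO G$. Let $Y(w)\to X(w)$ be the usual Galois covering with group $\bT^{wF}$. Let $\iota_w$ be the principal block idempotent of $\OO\bT^{wF}$, and let $R_w^\theta$ be the Deligne--Lusztig character of $\theta\in{\rm Irr}(\bT^{wF})$.

Let $\sR$ be the completion of the group algebra $\OO[X_*]$ at its augmentation ideal. Both $W$ and $F$ act on it. For a simple reflection $s$ put $A_s=\sR\otimes_{\sR^s}\sR$. A {\em Bott--Samelson bimodule} is a product $A_{s_1}\cdots A_{s_m}$, where juxtaposition means $\otimes_\sR$. It is free of rank $2^m$ as a left $\sR$-module.

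Applying $F$ to all tensor factors gives a bijection from $A=A_{s_1}\cdots A_{s_m}$ to $F(A)=A_{\sigma(s_1)}\cdots A_{\sigma(s_m)}$. By conjugation, $F$ acts on bimodule maps. Let $\TT$ be the category whose objects are the Bott--Samelson bimodules, with
\begin{equation}\label{coend}
\Hom_\TT(A,A')=\Big(\bigoplus_Q\Hom_{\sR\text{-}\sR}(QA,A'F(Q))\Big)\Big/\sim .
\end{equation}
Here $Q$ runs over the Bott--Samelson bimodules, and we identify $g\circ(u\otimes1)$ with $(1\otimes F(u))\circ g$ for all $u:Q\to Q'$ and $g:Q'A\to A'F(Q)$. Writing $[Q,g]$ for the class of $g$, composition is
$$
[Q',g']\circ[Q,g]=[Q'Q,(g'\otimes1)(1\otimes g)].
$$
A bimodule map $g$ is regarded as the morphism $[\sR,g]$.

Let $\sR_w$ be $\sR$ with its right action twisted by $w$. The map $A_s\to\sR_s$, $x\otimes y\mapsto xs(y)$, is surjective with kernel isomorphic to $\sR$. Let $\nabla_s$ be the resulting complex $\sR\to A_s$, in degrees $-1,0$. Let $\Delta_s$ be the multiplication map $A_s\to\sR$, in degrees $0,1$. Taking products along a reduced expression defines complexes $\nabla_w$ and $\Delta_w$.

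\begin{thm}\label{trace}
(Eteve, Zhu, Bezrukavnikov--Riche) There is a fully faithful $\OO$-linear functor $\sP$ from $\TT$ to finitely generated projective $\OO Gb$-modules. Every indecomposable projective $\OO Gb$-module is a summand of some $\sP(A)$. In the derived category,
$$
\sP(\Delta_w)\cong\iota_wR\Gamma_c(Y(w),\OO)[l(w)],\qquad \sP(\nabla_w)\cong\iota_wR\Gamma(Y(w),\OO)[l(w)].
$$
The action of $\sR$ on $\Delta_w$ induces the action of $\bT^{wF}$ through the natural surjection $\sR\to\iota_w\OO\bT^{wF}$.
\end{thm}

\begin{note}
In the literature this is stated as an equivalence between the derived category of $\OO Gb$ and the $F$-twisted categorical trace of the category of complexes of Soergel bimodules. See Section 1.1 of [11], which combines [9, 25] with [1]; we have extended scalars from ${\mathbb Z}_\ell$. The morphisms between the traces of two bimodules are computed by a cyclic bar complex, whose cohomology in degree zero is (\ref{coend}); compare [15]. Projectivity and the displayed isomorphisms are in Section 1.2 of [10] and in [9]. The other common convention, with $F^{-1}$ in place of $F$, would change nothing below.
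\end{note}

Fix a Coxeter element $c=s_1\cdots s_r$ and put $A_c=A_{s_1}\cdots A_{s_r}$ and $\sP_c=\sP(A_c)$. Choose a finite direct sum ${\mathbb P}$ of modules $\sP(A)$, one of them $\sP_c$, which is a progenerator for $\OO Gb$. Put $\EE=\End_G({\mathbb P})$ and let $f_c\in\EE$ be the projection onto $\sP_c$. The functor
$$
M\mapsto\widetilde M=\Hom_G({\mathbb P},M)
$$
is an equivalence from $\OO Gb$-modules to right $\EE$-modules.

For $a\in{\mathbb Z}_\ell^*$, the Adams operation $\psi_a$ is the automorphism of $\sR$ given by $e^y\mapsto e^{ay}$, $y\in X_*$. It commutes with $W$ and $F$. It acts on each Bott--Samelson bimodule, factor by factor, and on bimodule maps by conjugation. The rule $[Q,g]\mapsto[Q,\psi_ag\psi_a^{-1}]$ is an automorphism of $\TT$ fixing every object. By Theorem \ref{trace} we obtain an action of ${\mathbb Z}_\ell^*$ on the algebra $\EE$ which fixes $f_c$.

\begin{prop}\label{weights}
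(a) If $V$ is an irreducible unipotent $KG$-module, then $\widetilde V$ is isomorphic to its twist by any $\psi_a$.

(b) The $\EE$-module $\widetilde\St$ has a compatible $K$-linear action of ${\mathbb Z}_\ell^*$. The subspace $\widetilde\St f_c=\Hom_G(\sP_c,\St)$ is the direct sum, over $0\leq j\leq r$, of subspaces of dimension $\binom rj$ on which each $\psi_a$ acts by $a^{-j}$.

(c) There is a surjection $\sP_c\to\iota_cH^r(Y(c),\OO)$, and every map $\sP_c\to\St$ that factors through it is fixed by all $\psi_a$.
\end{prop}

\pf See Appendix A.

\section{The head of $L$}
\label{head}

\begin{thm}\label{main}
Suppose that the centre of $\bG$ is connected. Let $J\subseteq\Sigma$ be minimal with $\ell\nmid[G:P_J]$, and put $r_0=|J|\leq r$.

(a) If $\ell$ is good for $G_J$, then the length of $L/rad(L)$ is at most $\sum_{j\geq0}\binom{r_0}{j(\ell-1)}$.

(b) If $\ell>r_0+1$, and in particular if $\ell>r+1$, then $L/rad(L)$ is irreducible. It lies in the Harish-Chandra series of $(G_J,N)$, where $N$ is the head of $L_J$, which is irreducible and cuspidal.
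\end{thm}

\pf (a) By Lemma \ref{levi}(a) we may assume that $J=\Sigma$.

The variety $Y(c)$ is affine, so it has no cohomology above degree $r$. As $R\Gamma(X(c),\OO)$ is the complex of derived $\bT^{cF}$-coinvariants of $R\Gamma(Y(c),\OO)$, the module $H^r(X(c),\OO)$ is a quotient of $\iota_cH^r(Y(c),\OO)$. Proposition \ref{weights}(c) and Theorem \ref{quot} now give a surjection
\begin{equation}\label{rho}
\rho:\sP_c\to\iota_cH^r(Y(c),\OO)\to H^r(X(c),\OO)\to I.
\end{equation}
Since ${\mathbb P}$ is projective, every map ${\mathbb P}\to I$ factors through $\rho$. Thus $\rho\in\widetilde If_c$ generates $\widetilde I$ over $\EE$.

Let $\mu\subset{\mathbb Z}_\ell^*$ be the group of $(\ell-1)$-th roots of unity. By Proposition \ref{weights}(c), $\mu$ fixes $\rho$. So the lattice $\widetilde I=\rho\,\EE\subset\widetilde\St$ is $\mu$-stable. Hence $\mu$ acts on
$$
H=\overline k\otimes_k\big(\widetilde I/\widetilde I\,rad(\EE)\big),
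$$
compatibly with its action on the semisimple algebra $\overline\EE=\overline k\otimes_k\EE/rad(\EE)$. We must bound the length $m$ of $H$.

Twisting by $\psi_a$ commutes with the decomposition map. It fixes the unipotent characters by Proposition \ref{weights}(a). As $\ell$ is good and the centre is connected, these form a basic set for $b$ [12]. Therefore $\mu$ fixes every irreducible $\overline\EE$-module, and so acts on each matrix factor of $\overline\EE$ by inner automorphisms. Since $\mu$ is cyclic, this action comes from a homomorphism $\mu\to\overline\EE^*$. The skew group algebra of $\mu$ over $\overline\EE$ is thus isomorphic to $\overline\EE\otimes\overline k\mu$. It follows that
$$
H=H_1\oplus\cdots\oplus H_m,
$$
where each $H_i$ is $\mu$-stable and irreducible over $\overline\EE$.

The image of $\rho$ generates $H$, so its component in each $H_i$ is non-zero. That component is a $\mu$-fixed vector of $H_if_c$. Taking $\mu$-fixed points is exact, because $\ell\nmid|\mu|$. Using Proposition \ref{weights}(b) we conclude that
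$$
m\leq\dim(Hf_c)^\mu\leq{\rm rank}\,(\widetilde If_c)^\mu=\dim(\widetilde\St f_c)^\mu=\sum_{j\geq0}\binom r{j(\ell-1)}.
$$

(b) If $r_0=0$, then $L_J=k$. Otherwise $\ell>r_0+1$ forces $\ell$ to be good for $G_J$. Indeed, $\ell$ is odd, an exceptional factor has relative rank at least $2$, and a factor $E_8$ has relative rank $8$. By (a), applied to $G_J$, the head of $L_J$ is irreducible. Now apply Lemma \ref{levi}(c).

\begin{cor}
If $\ell>r+1$, then $L$ has an irreducible head and an irreducible socle, and $I$ is a quotient of a single indecomposable projective $\OO G$-module, which is a summand of $\sP_c$.
\end{cor}

\pf Combine Theorem \ref{main} with (\ref{rho}) and [24].

\begin{cor}\label{coh}
Let $\ell>r+1$. Then $\sum_M\dim H^r(G,M)$, where $M$ runs over the irreducible cuspidal $kG$-modules, equals $1$ if $\ell$ divides the index of every proper parabolic subgroup, and $0$ otherwise.
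\end{cor}

\pf The dual of ${\cal C}(\emptyset)$ gives an exact sequence
$$
0\to L\to k[G/B]\to\cdots\to\bigoplus_{|J|=r-1}k[G/P_J]\to k\to0.
$$
For $M$ cuspidal and $J\neq\Sigma$ we have $H^*(P_J,M)=H^*(G_J,\Res_JM)=0$. Hence $H^i(G,M)=0$ for $i<r$, and $H^r(G,M)\cong\Hom_G(L,M)$. Apply Theorem \ref{main} and Lemma \ref{levi}(b).

\begin{note}\label{disc}
Let the centre of $\bG$ be arbitrary, with group of components of order prime to $\ell$, and let $\ell>r+1$. Take a regular embedding $G\subseteq G'$. The module $L$ extends to the Steinberg module of $G'$, on which $Z(G')$ acts trivially, and $GZ(G')$ is normal of index prime to $\ell$ in $G'$. So the head of $L$ is the restriction of an irreducible $kG'$-module. Its constituents form a single orbit under diagonal automorphisms.
\end{note}

\section{Whittaker generators and the top factor of Gow's filtration}
\label{whit}

Gow's form $f$ on $I$ is the restriction of the form on $\OO[G/B]$ for which the chambers are orthonormal. Let $L(1)$ be the radical of its reduction, so that $M(0)=L/L(1)$ is self-dual.

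If $w\in W^F$ is not the longest element $w_0$, then $\lambda$ is non-trivial on the stabilizer of $wB$ in $U$. Hence $E_\lambda=\sg(w_0)\sum_u\lambda(u)uw_0B$ and $f(E_\lambda,\varepsilon)=1$. In particular, $E_\lambda$ has non-zero image in $M(0)$.

The {\em Coxeter number} of a simple group with a Frobenius map is the order of $c\sigma$ on the root lattice. Let $J$ be minimal with $\ell\nmid[G:P_J]$. The adjoint group of $G_J$ is a product of groups $H_i(q^{a_i})$, with $H_i$ absolutely simple over ${\mathbb F}_{q^{a_i}}$. Let $h_i$ be their Coxeter numbers.

\begin{thm}\label{class}
Suppose that the centre of $\bG$ is connected and that $\ell>n_++1$, where $n_+$ is the number of positive roots. The following are equivalent.

(a) $I=\OO G\cdot E_\lambda$.

(b) $M(0)$ is irreducible.

(c) $M(0)$ is completely reducible.

(d) For every $i$, the order of $q^{a_i}$ modulo $\ell$ is $h_i$.
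\end{thm}

\pf The bound on $\ell$ implies that $\ell>r+1$ and $\ell\nmid|W|$. By Theorem \ref{main} the head $M$ of $L$ is irreducible, and by Nakayama's lemma (a) holds if and only if $M$ is generic. The non-zero quotient $M(0)$ also has head $M$. This shows that (b) and (c) are equivalent, and that (b) implies (a).

Assume (a). The socle of the self-dual module $M(0)$ is $M^*$, which is generic since $\lambda^{-1}$ is non-degenerate. As $L$ has only one generic composition factor, $M(0)=M$. This gives (b).

It remains to compare (a) with (d). By Lemma \ref{levi}(c) we may replace $G$ by $G_J$. The lattice $I$ is inflated from the adjoint group, and for a direct product both $I$ and $E_\lambda$ are tensor products. So we may assume that $\bG$ is simple and adjoint, and that $\ell$ divides the index of every proper parabolic subgroup. Let $h$ be the Coxeter number and $e$ the order of $q$ modulo $\ell$. We must show that $M$ is generic if and only if $e=h$.

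Suppose that $e=h$. By [8], the principal series characters of the principal block form a line in its Brauer tree, running from the trivial character to $\St$. This line is attached to the rest of the tree only by an edge from $\St$ to the exceptional vertex. So $L$ has length two. By Lemma \ref{levi}(b) it has a generic cuspidal quotient, which is proper since $L$ is not cuspidal. That quotient is $M$.

Conversely, suppose that $M$ is generic. Let $\bG^*$ be the dual group, which is simply connected, and let $S$ be a Sylow $\ell$-subgroup of $\bG^{*F}$. As $\ell\nmid|W|$, the group $S$ lies in an $F$-stable maximal torus $\bT^*$.

The connected centralizer of $S$ contains no non-trivial split torus. Otherwise $S$ would lie in a proper parabolic subgroup of $\bG^{*F}$, against our assumption on the indices. A reductive group over a finite field which is not a torus contains a non-trivial split torus. Hence no root of $\bT^*$ is trivial on $S$, and $\bT^*$ is anisotropic. An $\ell$-group is not the union of fewer than $\ell$ proper subgroups, and $n_+<\ell$. So some $s\in S$ lies in the kernel of no root, and then $C_{\bG^*}(s)=\bT^*$.

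Let $\chi$ be the irreducible Deligne--Lusztig character, up to sign, attached to $(\bT^*,s)$. It is a constituent of $b\Gamma$. By [18] the projective module $b\Gamma$ is indecomposable, so it is the projective cover of $M$. By (\ref{rho}) it is a summand of $\sP_c$, whence $\chi$ occurs in $\sP_c$.

The class of $A_s$ in the Grothendieck group is $[\Delta_s]+[\sR]$. By Theorem \ref{trace} the character of $\sP_c$ is therefore
$$
\sum_{w\leq c}(-1)^{l(w)}\sum_\theta R_w^\theta,
$$
with $\theta$ running over the characters of $\bT^{wF}$ of $\ell$-power order. By the orthogonality relations, $\bT^*$ has type $w$ for some $w\leq c$. The tori of type $w<c$ are not anisotropic, so $w=c$.

The order of $c\sigma$ is prime to $\ell$. Thus $\Phi_e$ is the only cyclotomic factor of the order polynomial of $\bT^*$ whose value at $q$ is divisible by $\ell$. Hence $c\sigma$ has an eigenvalue of order $e$, so $e\mid h$, and $S$ lies in the Sylow $\Phi_e$-subtorus ${\bf S}$ of $\bT^*$.

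The order of $\sigma$ divides the order of every eigenvalue of $c\sigma$. This is vacuous for split groups. For the twisted types ${}^2\!A$, ${}^2\!D_n$, ${}^2\!E_6$ and ${}^3\!D_4$, the characteristic polynomial of $c\sigma$ divides, respectively, $(t^m+1)(t+1)$ with $m$ odd, $t^n+1$, $\Phi_{18}$ and $\Phi_{12}$. It follows that $(c\sigma)^e$ lies in $W$. It centralizes ${\bf S}$. The centralizer of ${\bf S}$ is connected and has no roots, so $(c\sigma)^e=1$. Thus $h\mid e$, and $e=h$.

\section{Examples}
\label{exs}

Here $e$ is the order of $q$ modulo $\ell$.

\begin{exa}
Let $G={\rm GU}_3(q)$, so $r=1$. The submodules of $k[G/B]$ were found by Hiss [19]. If $\ell$ is odd and divides $q+1$, then $L$ is uniserial with factors $\varphi,\vartheta,\varphi,k$, from the top. Here $\vartheta$ is generic, while $\varphi$ has dimension $q^2-q$ and contains no $U$-stable line. If $\ell=2$ and $q\equiv1\bmod4$, then the head of $L$ is $\varphi\oplus\vartheta$. This attains the bound of Theorem \ref{main}(a).
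\end{exa}

\begin{exa}
Let $G={\rm SO}_{2n+1}(q)$. The head of $L$ is irreducible for all $\ell>n+1$. Suppose that $\ell>n^2+1$. If $e$ is odd, every simple factor of $G_J$ has type $A_{e-1}$. If $e$ is even and $w=\lfloor2n/e\rfloor$, then $G_J$ has type $B_{ew/2}$, with Coxeter number $ew$, or is a torus if $w=0$. So $E_\lambda$ generates $I$ if and only if $e$ is odd or $e>n$.
\end{exa}

\begin{exa}
Let $G=E_8(q)$. The head of $L$ is irreducible for all $\ell\geq11$. Suppose that $\ell>121$ divides $|G|$. For $e=1,7,9,14,18$ the group $G_J$ is, respectively, a torus or of type $A_6$, $E_6$, $E_7$, $E_7$. For all other $e$ we have $G_J=G$, so the head is cuspidal. Thus $E_\lambda$ generates $I$ exactly when $e\in\{1,7,18,30\}$.
\end{exa}

\section{Appendix A}

We prove Proposition \ref{weights}. Let $Z=\sR^W$, and let $Z_+$ be the kernel of the augmentation $Z\to\OO$. The left and right actions of $Z$ on a Bott--Samelson bimodule agree. So $Z$ acts centrally on $\TT$, and maps to the centre of $\EE$. Put $K\EE=K\otimes\EE$, a split semisimple algebra.

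\begin{lem}\label{unip}
An irreducible $KGb$-module $V$ is unipotent if and only if $Z_+$ kills $\widetilde V$.
\end{lem}

\pf The module $V$ occurs in the $\theta$-isotypic part of $H_c^*(Y(w),K)$ for some $w$ and some $\theta$ of $\ell$-power order. It is unipotent if and only if we can take $\theta=1$. By Theorem \ref{trace}, $Z$ acts on $V$ through the homomorphism $\sR\to K$ defined by $\theta$. Two homomorphisms $\sR\to K$ that agree on $Z$ are conjugate under $W$, and the augmentation is $W$-invariant. So $Z_+$ acts as zero if and only if $\theta=1$.

\subsection{Passing to graded bimodules}

Let $\widehat Z$ be the completion of $K\otimes Z$ at the ideal generated by $Z_+$. It is flat over $Z$. The only maximal ideal of $K\otimes\sR$ containing $Z_+$ is the augmentation ideal. So the logarithm identifies $\widehat Z\otimes_Z\sR$ with the completion of the symmetric algebra $\sR'$ of ${\sf V}=K\otimes X_*$. We put ${\sf V}$ in degree one. Then $W$ acts linearly, $F$ acts on ${\sf V}$ by $q\sigma$, and $\psi_a$ acts in degree $j$ by $a^j$.

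For a Bott--Samelson bimodule $A$, the bimodule $\widehat Z\otimes_ZA$ is the completion of the graded bimodule $A^{gr}$ obtained by using $\sR'$ in place of $\sR$. We place $1\otimes\cdots\otimes1$ in degree zero. By flatness, $\widehat Z\otimes_Z\Hom(A,A')$ is the completion of the graded module $\Hom(A^{gr},A'^{gr})$. Therefore
$$
K\otimes\big(\Hom(A,A')/Z_+\Hom(A,A')\big)
$$
is a finite direct sum of subspaces, indexed by $j\in{\mathbb Z}$, on which every $\psi_a$ acts by $a^j$.

By (\ref{coend}), the algebra $K\EE/Z_+K\EE$ is spanned by equivariant images of such spaces. So it has a decomposition of the same kind, and this is an algebra grading. Its centre is a finite dimensional graded algebra without nilpotent elements, hence lies in degree zero. Thus every $\psi_a$ fixes its central idempotents. By Lemma \ref{unip} the primitive ones correspond to the unipotent characters. This proves (a).

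\subsection{A model for the Steinberg representation}

For an $\sR$-bimodule $A$ put
$$
\sH(A)=K\otimes_\OO\Big(A\big/\big(Z_+A+\langle\, yx-xF(y)\ :\ x\in A,\ y\in\sR\,\rangle\big)\Big).
$$
This is a right exact functor of $A$. We extend it to $\TT$ by a partial trace.

Let $g:QA\to A'F(Q)$ be a bimodule map, and let $(v_i)$ be a basis of $Q$ as a left $\sR$-module. Write
$$
g(v_i\otimes x)=\sum_jg_{ij}(x)\otimes F(v_j),\qquad\text{and set}\qquad{\rm tr}_g(x)=\sum_ig_{ii}(x)\in\sH(A').
$$
Let $u:Q\to Q'$ be left $\sR$-linear, with matrix $(u_{ij})$, and let $g:Q'A\to A'F(Q)$. Then
\begin{equation}\label{cyc}
\sum_{i,j}u_{ij}\,g_{ji}(x)=\sum_{i,j}g_{ji}(x)\,F(u_{ij})\quad\text{ in }\sH(A').
\end{equation}

We apply this three times. Taking for $u$ the identity, written in two bases, shows that ${\rm tr}_g$ does not depend on the basis. Taking for $u$ right multiplication by $y$ shows that ${\rm tr}_g(yx)={\rm tr}_g(xF(y))$. As ${\rm tr}_g$ is also $Z$-linear, it induces a map $\sH(A)\to\sH(A')$. Taking for $u$ a bimodule map shows that this map depends only on $[Q,g]$.

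Using the basis $(v'_j\otimes v_i)$ of $Q'Q$, we see that composition is respected. So $\sH$ is a functor on $\TT$. Each $\psi_a$ acts on $\sH(A)$. This action is compatible with the action on morphisms, because $\psi_a$ commutes with $F$ and carries bases to bases.

\begin{lem}\label{dim}
If $A=A_{s_1}\cdots A_{s_m}$, then $\sH(A)$ is the direct sum, over $0\leq j\leq m$, of subspaces of dimension $\binom mj$ on which each $\psi_a$ acts by $a^j$.
\end{lem}

\pf Let $C$ be the quotient of $A^{gr}$ by the images of the commuting operators $x\mapsto vx-xF(v)$, $v\in{\sf V}$. On $C$, a homogeneous invariant $z$ of positive degree acts in the same way as $F(z)$. Since $1-F$ is invertible in each positive degree, all such invariants kill $C$. Hence $C=\sH(A)$.

The bimodule $A_s^{gr}$ is an extension of $\sR'_s$, generated in degree $0$, by $\sR'$, generated in degree $1$. So $A^{gr}$ has a filtration by $2^m$ bimodules of the form $\sR'_w$, of which $\binom mj$ are generated in degree $j$. On $\sR'_w$ our operators are the multiplications by the elements $v-wF(v)$. These span ${\sf V}$, as $qw\sigma$ has no eigenvalue $1$. So the Koszul complex of the operators on $\sR'_w$ has homology $K$, in homological degree zero only. The lemma follows by induction along the filtration.

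\begin{lem}\label{ident}
The functor $\sH$ on $\TT$ is isomorphic to $A\mapsto\Hom_G(\St,K\otimes\sP(A))$.
\end{lem}

\pf By Theorem \ref{trace} and semisimplicity, $\sH$ is isomorphic to $\Hom_G(V,K\otimes\sP(-))$ for some $KGb$-module $V$. Let $\eta$ be its character. As $Z_+$ kills $\sH$, all constituents of $\eta$ are unipotent by Lemma \ref{unip}.

By Lemma \ref{dim}, $\dim\sH(A)$ is the rank of $A$. So the Euler characteristic of $\sH(\Delta_w)$ is $(2-1)^{l(w)}=1$. By Theorem \ref{trace} this says that
$$
\langle\eta,R_w^1\rangle=(-1)^{l(w)}=\langle\St,R_w^1\rangle\qquad\text{for all }w\in W.
$$
Both $\St$ and the unipotent part of the regular character are linear combinations of the $R_w^1$ [5]. Hence $\langle\eta,\St\rangle=1$ and $\eta(1)=\St(1)$. Thus $\eta=\St$.

\medskip

By Lemma \ref{ident}, composition identifies $\Hom_G(\sP(A),\St)$ with the dual of $\sH(A)$, naturally in $A\in\TT$. We give $\widetilde\St$ the contragredient action of ${\mathbb Z}_\ell^*$. Then (b) is Lemma \ref{dim} for $A=A_c$.

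Finally, the complex $\nabla_c$ lies in degrees at most $0$ and ends with
$$
\bigoplus_{i=1}^rA_{s_1}\cdots\widehat{A_{s_i}}\cdots A_{s_r}\ \stackrel{d}{\longrightarrow}\ A_c ,
$$
where the hat denotes omission. By Theorem \ref{trace}, the cokernel of $\sP(d)$ is $\iota_cH^r(Y(c),\OO)$. The cokernel of $d$ is $\sR_c$, and the map $A_c\to\sR_c$ commutes with the $\psi_a$.

A map $\sP_c\to\St$ which factors through the cokernel of $\sP(d)$ corresponds to a linear form on $\sH(A_c)$ vanishing on the image of $\sH(d)$. By right exactness this is a linear form on $\sH(\sR_c)$. As in Lemma \ref{dim}, that space is spanned by the class of $1$, which is fixed by every $\psi_a$. This proves (c).

\bigskip

\noindent{\bf{\Large References}}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item R. Bezrukavnikov and S. Riche, A topological approach to Soergel theory, arXiv:1807.07614.
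\item A. Bj\"orner, Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings, Adv. Math. 52 (1984).
\item C. Bonnaf\'e and R. Rouquier, Coxeter orbits and modular representations, Nagoya Math. J. 183 (2006).
\item C. Bonnaf\'e and R. Rouquier, Affineness of Deligne--Lusztig varieties for minimal length elements, J. Algebra 320 (2008).
\item P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, Ann. of Math. 103 (1976).
\item F. Digne and J. Michel, {\em Representations of finite groups of Lie type}, 2nd ed., Cambridge University Press, 2020.
\item O. Dudas and G. Malle, Decomposition matrices for low rank unitary groups, arXiv:1310.7379.
\item O. Dudas and R. Rouquier, Coxeter orbits and Brauer trees III, J. Amer. Math. Soc. 27 (2014).
\item A. Eteve, Free monodromic Hecke categories and their categorical traces, arXiv:2412.13323.
\item A. Eteve, Tilting representations of finite groups of Lie type, arXiv:2412.13326.
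\item A. Eteve, Generic unipotent representations of finite reductive groups, arXiv:2611.16014.
\item M. Geck, Basic sets of Brauer characters of finite groups of Lie type II, J. London Math. Soc. 47 (1993).
\item M. Geck, On the $\ell$-modular composition factors of the Steinberg representation, J. Algebra 475 (2017).
\item M. Geck, G. Hiss and G. Malle, Cuspidal unipotent Brauer characters, J. Algebra 168 (1994).
\item E. Gorsky, M. Hogancamp and P. Wedrich, Derived traces of Soergel categories, Int. Math. Res. Not. (2022).
\item R. Gow, The Steinberg lattice of a finite Chevalley group and its modular reduction, J. London Math. Soc. 67 (2003).
\item X. He and S. Nie, Minimal length elements of finite Coxeter groups, Duke Math. J. 161 (2012).
\item G. Hiss, Regular and semisimple blocks of finite reductive groups, J. London Math. Soc. 41 (1990).
\item G. Hiss, Hermitian function fields, classical unitals, and representations of 3-dimensional unitary groups, Indag. Math. 15 (2004).
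\item G. Lusztig, Coxeter orbits and eigenspaces of Frobenius, Invent. Math. 38 (1976).
\item R. Rouquier, Modular representations of finite groups and Lie theory, arXiv:2202.08451.
\item R. Steinberg, Prime power representations of finite linear groups II, Canad. J. Math. 9 (1957).
\item F. Szechtman, Steinberg lattice of the general linear group and its modular reduction, arXiv preprint, December 2008.
\item N. Tinberg, The Steinberg component of a finite group with a split $(B,N)$-pair, J. Algebra 104 (1986).
\item X. Zhu, Tame categorical local Langlands correspondence, arXiv:2504.07482.
\end{enumerate}

\end{document}
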